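\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of universality]{A Short Proof of Universality and
Clock Behavior for Perturbed Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operators, sine kernel, Weyl solution}
\subjclass[2020]{34L05; 34L20; 34L40; 34B20}

\begin{abstract}
We give a short proof of Maltsev's theorem that the reproducing kernel
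$S_L$ of a half-line Schr\"odinger operator with perturbed periodic
potential converges to the sine kernel at scale $1/L$. We write $S_L$ in
terms of one entire function, a Wronskian with the Weyl solution at height
$1/L$. Two integral bounds force the modulus of this function to be nearly
constant on the real line near the given energy, and the Poisson formula
then shows that it is nearly an exponential. The proof needs no comparison
measure, no variational principle, and no inverse spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_n$ be the Christoffel--Darboux kernel of a regular measure on
$[-1,1]$. Lubinsky \cite{lubinsky} proved that
$K_n(x+a/n,x+b/n)/K_n(x,x)$ tends to a sine kernel at interior points $x$
which avoid the support of the singular part and at which the weight is
positive and continuous. Levin and Lubinsky \cite{levin-lubinsky} derived
the spacing of zeros from this limit, and Simon \cite{simon} and Totik
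\cite{totik} treated more general supports. Maltsev \cite{maltsev} found
the corresponding theorem for Schr\"odinger operators. Our purpose is to
prove her theorem directly from textbook facts.

Consider
\[
A=-\frac{d^2}{dx^2}+V(x)
\]
on $L^2[0,\infty)$, with the Neumann or the Dirichlet condition at $0$. As
in \cite{maltsev}, $V$ is real, locally integrable, and bounded below. (The
lower bound serves only to put $A$ in the limit point case.) Let $u(z,x)$
and $v(z,x)$ solve $-f''+Vf=zf$, with values at $x=0$ given by
\[
(u,u',v,v')=\begin{cases}(1,0,0,-1)&\text{in the Neumann case,}\\
(0,1,1,0)&\text{in the Dirichlet case.}\end{cases}
\]
Thus $u$ satisfies the boundary condition and $u'v-uv'=1$, and the two
cases can be handled together. The reproducing kernel is
\[
S_L(\alpha,\beta)=\int_0^L u(\alpha,x)u(\beta,x)\,dx .
\]
We write $d\mu=w\,d\lambda+d\mu_s$ for the spectral measure of $A$, $\C_+$
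for the open upper half-plane, and
$P_z(\lambda)=\pi^{-1}\Im z/|\lambda-z|^2$ for the Poisson kernel.

Besides classical complex analysis, we use three standard facts. See
\cite[Chapter 9]{coddington-levinson} and \cite[Chapter 9]{teschl} for the
first two, and \cite{magnus-winkler}, \cite{johnson-moser} for the third.

\begin{enumerate}
\item[(F1)] For fixed $x$, the functions $u,u',v,v'$ are entire in $z$, of
order at most $1/2$, and real on $\R$.

\item[(F2)] For $z\in\C_+$ there is a unique $m(z)$, analytic in $z$, such
that the Weyl solution $\psi=v+m(z)u$ lies in $L^2[0,\infty)$. The transform
$f\mapsto\int f(x)u(\lambda,x)\,dx$ extends to a unitary map of
$L^2[0,\infty)$ onto $L^2(d\mu)$. It sends $\psi(z,\cdot)$ to
$(\lambda-z)^{-1}$, and
\[
\Im m(z)=\Im z\int_0^\infty|\psi(z,x)|^2dx=\pi\int P_z\,d\mu .
\]

\item[(F3)] Let $p$ be continuous and periodic, and let
$A^{\#}=-\frac{d^2}{dx^2}+p$ have essential spectrum $\mathfrak e$ and
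density of states $\rho(\xi)d\xi$. The Weyl solution of $A^{\#}$ is
$e^{ik(z)x}$ times a periodic function of $x$. The quasimomentum
$k:\C_+\to\C_+$ is analytic and extends continuously to $\R$, and
$k(\xi)=\pi\int_{-\infty}^{\xi}\rho$ for $\xi\in\mathfrak e$.
\end{enumerate}

By Schwarz reflection, $k$ is analytic near every point of
$\mathfrak e^{int}$, closed gaps included. Its derivative there is
$\pi\rho$, and this cannot vanish because $\Im k>0$ on $\C_+$. So $\rho$ is
continuous and positive on $\mathfrak e^{int}$.

The theorem to be proved is the following.

\begin{theorem}\label{main}
Let $V=p+q$, where $p$ is continuous and periodic and
$\frac1x\int_0^x|q(t)|\,dt\to0$ as $x\to\infty$. Let
$I\subset\mathfrak e^{int}$ be a compact interval, disjoint from
$\supp\mu_s$, at each point of which $w$ is continuous and positive. Then
for every $B>0$, as $L\to\infty$,
\begin{equation}\label{universality}
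\frac{S_L(\xi+a/L,\xi+b/L)}{S_L(\xi,\xi)}\to
\frac{\sin(\pi\rho(\xi)(a-b))}{\pi\rho(\xi)(a-b)},
\qquad
\frac{S_L(\xi,\xi)}{L}\to\frac{\rho(\xi)}{w(\xi)},
\end{equation}
uniformly for $\xi\in I$ and $a,b\in\C$ with $|a|,|b|\le B$.
\end{theorem}

Maltsev also assumes that $q$ preserves the essential spectrum; we do not
need this. Continuity at an endpoint of $I$ is two-sided, as it is in her
proof and in \cite{eichinger}. We also recover the clock behavior of the
eigenvalues in a box.

\begin{corollary}\label{clock}
In the setting of Theorem \ref{main}, list the zeros of $u'(\cdot,L)$, or
those of $u(\cdot,L)$, as
$\dots<\lambda_{-1}<\xi\le\lambda_0<\lambda_1<\cdots$. For each fixed $n$,
$L\rho(\xi)(\lambda_{n+1}-\lambda_n)\to1$ uniformly for $\xi\in I$.
\end{corollary}

We know of two earlier proofs. Maltsev follows Lubinsky's comparison
method. She proves subexponential bounds on solutions and a variational
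principle, computes the periodic kernel, and compares both kernels with that
of a third operator supplied by inverse spectral theory. The second proof
applies to a larger class of potentials and has two parts. Eichinger,
Luki\'c, and Simanek \cite{els} obtain the sine kernel at the implicit scale
$1/(w(\xi)S_L(\xi,\xi))$, assuming only a positive finite nontangential
limit of $\Im m$, by means of de Branges' inverse theory of canonical
systems (see also \cite{elw}). Eichinger \cite{eichinger} then determines
$S_L(\xi,\xi)$, using the regularity theory of \cite{eichinger-lukic}, the
variational principle, and finite gap models.

Our argument finds the kernel and its scale together. The potential enters
only through one number. Given $\xi_0\in\R$, $y>0$, and a function $F$
without zeros in $\C_+$, put
\[
D_yF=\log|F(\xi_0+2iy)|-\log|F(\xi_0+iy)| .
\]

\begin{definition}\label{rate}
The operator $A$ has \textbf{growth rate} $\tau\in(0,\infty)$ at $\xi_0$ if
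\[
\lim_{y\downarrow0}\,\lim_{L\to\infty}\frac{D_y\,u(\cdot,L)}{Ly}=\tau .
\]
\end{definition}

Theorem \ref{main} is a consequence of the next statement, in which $V$ is
any limit point potential and $L$ tends to infinity along any sequence.

\begin{theorem}\label{local}
Let $A$ have growth rate $\tau$ at $\xi_0$. Let $\xi_L\to\xi_0$ be real and
put $\zeta_L=\xi_L+i/L$. Suppose that for some $w_0\in(0,\infty)$ and some
interval $J=(\xi_0-\delta,\xi_0+\delta)$,
\begin{equation}\label{hypothesis}
\int P_{\zeta_L}\,d\mu\to w_0,\qquad
\int_J\Big|\log\frac{w}{w_0}\Big|\,P_{\zeta_L}\,d\lambda\to0 .
\end{equation}
Then, locally uniformly in $(a,b)\in\C^2$,
\begin{equation}\label{local limit}
\frac1L\,S_L\Big(\xi_L+\frac aL,\xi_L+\frac bL\Big)\to
\frac{\sin(\tau(a-b))}{\pi w_0(a-b)} .
\end{equation}
\end{theorem}

For $\xi_L=\xi_0$, condition \eqref{hypothesis} holds under the local
assumptions of M\'at\'e, Nevai, and Totik \cite{mnt}: $w(\xi_0)>0$, $\log w$
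is integrable near $\xi_0$, and $\xi_0$ is a Lebesgue point of $\mu$ and of
$\log w$. Because of the condition on $\log w$, Theorem \ref{local} does not
contain the result of \cite{els}.

The proof studies one entire function $E$, and several of its ideas have
precedents. The closest is Bessonov's proof of universality on the unit
circle under the global Szeg\H{o} condition \cite{bessonov}. He takes from
Bessonov and Denisov \cite{bessonov-denisov} a Bernstein--Szeg\H{o}
approximant adapted to a point of the disk, and shows by an entropy
inequality that it is nearly constant near that point. Our $|E|^{-2}$ is a
continuum approximant of this kind (compare Carmona \cite{carmona}). In
place of the entropy inequality we use Lemma \ref{two bounds}, whose first
half is an analogue of a case of Khrushchev's formula \cite{khrushchev}, and
we expand a square, as is customary in work around Rakhmanov's theorem
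\cite{mnt87}. This makes the argument local. Formula \eqref{cd} is de
Branges' form of the kernel \cite{debranges}, and normal families were
brought to universality by Lubinsky \cite{lubinsky2}. Tao
\cite[Section 4]{tao}, for a different purpose, also reads a local density
from the distant part of a Poisson integral, as we do in Lemma
\ref{modulus}.

Section \ref{potential} computes the growth rate for $V=p+q$. Section
\ref{weyl} introduces $E$, and Section \ref{bounds} estimates its modulus.
The two theorems and the corollary are proved in Section \ref{kernel}.
Section \ref{free} works out $E$ for $V=0$.

\section{Growth Rate for the Perturbed Periodic Potential}\label{potential}

Let $W_x(f,g)=f'(x)g(x)-f(x)g'(x)$. If $f$ and $g$ are solutions at energies
$\alpha$ and $\beta$, differentiation gives
\begin{equation}\label{lagrange}
W_x(f,g)=W_0(f,g)+(\beta-\alpha)\int_0^xfg .
\end{equation}
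In particular, for a solution $f$ at energy $z$,
\begin{equation}\label{flux}
\Im(f'\bar f)(0)=\Im(f'\bar f)(x)+\Im z\int_0^x|f|^2 .
\end{equation}
The left side is $0$ for $f=u$, and it is $\Im M$ for $f=v+Mu$. With (F2)
this yields
\begin{equation}\label{signs}
\Im(u'\bar u)(x)=-\Im z\int_0^x|u|^2,\qquad
\Im(\psi'\bar\psi)(x)=\Im z\int_x^\infty|\psi|^2 .
\end{equation}
So for $z\in\C_+$ and $x>0$, neither $u$ nor $\psi$ vanishes, and
$\Im(u'/u)<0<\Im(\psi'/\psi)$.

If $H:\C_+\to\C_+$ is analytic, the Schwarz--Pick lemma gives
$|dH/dz|\le\Im H/\Im z\le|H|/\Im z$. Integrating along a vertical segment,
\begin{equation}\label{pick}
|D_yH|\le\log2 .
\end{equation}

\begin{proposition}\label{growth}
If $V=p+q$ as in Theorem \ref{main}, then $A$ has growth rate
$\pi\rho(\xi_0)$ at every $\xi_0\in\mathfrak e^{int}$.
\end{proposition}

\begin{proof}
Fix $z\in\C_+$ and let $f(z,x)$ be the Weyl solution of $A^{\#}$, with the
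same boundary condition as $A$, so that $W_0(u,f)=1$. By (F3) and
\eqref{signs}, $f'/f$ is continuous and periodic in $x$ with positive
imaginary part. Hence $H=f'/f-u'/u$ satisfies $\Im H\ge c(z)>0$ for all
$x>0$. Now
\[
W_x(u,f)=-ufH\ne0,\qquad
\frac{d}{dx}W_x(u,f)=quf=-\frac qH\,W_x(u,f),
\]
and therefore
\[
\big|\log|W_L(u,f)|\big|\le\frac1{c(z)}\int_0^L|q|=o(L).
\]
Since $\log|f(z,L)|=-L\Im k(z)+O(1)$, we get
$L^{-1}\log|u(z,L)H(z,L)|\to\Im k(z)$. Applying \eqref{pick} to
$H(\cdot,L)$, we conclude that
\[
\lim_{L\to\infty}\frac{D_y\,u(\cdot,L)}{L}
=\Im k(\xi_0+2iy)-\Im k(\xi_0+iy)=\pi\rho(\xi_0)y+O(y^2).\qedhere
\]
\end{proof}

\section{The Weyl Solution and the Christoffel--Darboux Formula}\label{weyl}

Fix $L>0$ and $\zeta\in\C_+$. From now on $\psi$ means $\psi(\zeta,\cdot)$,
while the energy $z$ in $u$ and $v$ varies. Let $Q=\Im(\psi'\bar\psi)(L)$,
which is positive by \eqref{signs}, and define
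\begin{equation}\label{E}
E(z)=\sqrt{\frac{\Im m(\zeta)}{Q}}\;W_L\big(u(z,\cdot),\psi\big).
\end{equation}
For an entire function $F$ we write $F^*(z)=\overline{F(\bar z)}$.

\begin{lemma}\label{basic}
The function $E$ is entire and has no zeros with $\Im z\ge0$. Moreover,
\begin{gather}
E(\alpha)E^*(\beta)-E^*(\alpha)E(\beta)
=2i\,\Im m(\zeta)\,(\beta-\alpha)S_L(\alpha,\beta),\label{cd}\\
|D_yE-D_y\,u(\cdot,L)|\le\log2,\label{same growth}\\
|E(s+it)|\le|E(s+iT)|\qquad(s\in\R,\ -T\le t\le T),\label{monotone}\\
\log|E(z)|=\int P_z(\lambda)\log|E(\lambda)|\,d\lambda\qquad(z\in\C_+),
\label{poisson}
\end{gather}
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
If $E(z)=0$, then at $x=L$ the vector $(u,u')$ is a nonzero multiple of
$(\psi,\psi')$. Thus $\Im(u'\bar u)(L)>0$, and $\Im z<0$ by \eqref{signs}.

To get \eqref{cd}, take $f=u(\alpha,\cdot)$ and $g=u(\beta,\cdot)$ in the
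algebraic identity
\[
W_L(f,\psi)W_L(g,\bar\psi)-W_L(f,\bar\psi)W_L(g,\psi)
=W_L(f,g)W_L(\psi,\bar\psi).
\]
By \eqref{lagrange}, the right side is
$(\beta-\alpha)S_L(\alpha,\beta)\cdot2iQ$.

The quotient $E(z)/u(z,L)$ is a constant multiple of
$\psi'(L)/\psi(L)-u'(z,L)/u(z,L)$, which maps $\C_+$ to $\C_+$. So
\eqref{same growth} follows from \eqref{pick}.

By (F1) and Hadamard's theorem, $E(z)=E(0)\prod_j(1-z/z_j)$ with
$\sum_j|z_j|^{-3/4}<\infty$. Since $\Im z_j<0$, each factor satisfies
\eqref{monotone} and \eqref{poisson}. We may sum \eqref{poisson} over the
factors by monotone convergence, applied to the positive and negative parts
separately, because $\sum_j\log^+|1-\lambda/z_j|\le C|\lambda|^{3/4}$ is
integrable against $P_z$. The sum is finite, so the negative parts are
integrable as well.
\end{proof}

The next lemma is the reason for putting the Weyl solution in \eqref{E}. It
bounds both $E$ and $1/E$, with no loss in the constants.

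\begin{lemma}\label{two bounds}
We have
\[
\int|E|^2P_\zeta\,d\mu=\frac{\Im m(\zeta)}{\pi}
\qquad\text{and}\qquad
\int|E|^{-2}P_\zeta\,d\lambda\le1 .
\]
\end{lemma}

\begin{proof}
By (F2), \eqref{lagrange}, and $W_0(u,\psi)=1$, the transform of
$\psi\chi_{[L,\infty)}$ is
\[
\frac1{\lambda-\zeta}-\int_0^Lu(\lambda,x)\psi(x)\,dx
=\frac{W_L(u(\lambda,\cdot),\psi)}{\lambda-\zeta}.
\]
Unitarity and \eqref{signs} give
$\pi\int|W_L(u,\psi)|^2P_\zeta\,d\mu=\Im\zeta\int_L^\infty|\psi|^2=Q$, which
is the first claim.

For the second, let $M(z)=-W_L(v,\psi)/W_L(u,\psi)$. By Lemma \ref{basic}
this is analytic for $\Im z\ge0$, and $M(\zeta)=m(\zeta)$ because
$W_L(\psi,\psi)=0$. The solution $f=v+M(z)u$ has $W_L(f,\psi)=0$ and
$W_L(u,f)=1$, so $(f,f')=(\psi,\psi')/W_L(u,\psi)$ at $x=L$. Then
\eqref{flux} reads
\[
\Im M(z)=\frac{\Im m(\zeta)}{|E(z)|^2}+\Im z\int_0^L|f|^2 .
\]
Hence $\Im M$ is a positive harmonic function on $\C_+$ with continuous
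boundary values $\Im m(\zeta)|E|^{-2}$. By the Herglotz representation it is
at least the Poisson integral of these values. Evaluating at $\zeta$ and
dividing by $\Im m(\zeta)$ finishes the proof.
\end{proof}

\section{Bounds on the Modulus of $E$}\label{bounds}

In this section we assume the hypotheses of Theorem \ref{local}, and $E_L$
is the function \eqref{E} with $\zeta=\zeta_L$. On $\R$ we split
\[
\log|E_L|=g_L+h_L,\qquad h_L=\chi_{\R\setminus J}\log^+|E_L|\ge0 .
\]
We show first that $g_L$ is negligible, and then that the contribution of
$h_L$ is fixed by the growth rate.

\begin{lemma}\label{flat}
As $L\to\infty$, $\ \eta_L:=\int|g_L|P_{\zeta_L}\,d\lambda\to0$.
\end{lemma}

\begin{proof}
Let $d\nu=P_{\zeta_L}d\lambda$, a probability measure, and let
$r=\pi w/\Im m(\zeta_L)$. We have $\nu(\R\setminus J)\to0$, and
$\int_J|\log r|\,d\nu\to0$ by \eqref{hypothesis} and (F2). Put
\[
X=\sqrt r\,|E_L|,\qquad Y=1/|E_L| .
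\]
Since $w\,d\lambda\le d\mu$, Lemma \ref{two bounds} gives
$\int X^2d\nu\le1$ and $\int Y^2d\nu\le1$. On the other hand,
$X+Y\ge2\sqrt{XY}=2r^{1/4}\ge2+\frac12\log r$. Therefore
\begin{align*}
\int\big[(X-1)^2+(Y-1)^2\big]d\nu&\le4-2\int_J(X+Y)\,d\nu\\
&\le4\,\nu(\R\setminus J)+\int_J|\log r|\,d\nu\to0 .
\end{align*}
Because $\log^+t\le|t-1|$,
\[
|g_L|=\log^+Y+\chi_J\log^+|E_L|
\le|Y-1|+|X-1|+\tfrac12\chi_J|\log r|,
\]
and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{modulus}
Locally uniformly for $a\in\C_+$,
$\ \log|E_L(\xi_L+a/L)|\to\tau\Im a$.
\end{lemma}

\begin{proof}
Let $z\in\C_+$ with $|z-\xi_0|\le\delta/2$. By the triangle inequality,
\[
P_z\le C_L(z)P_{\zeta_L}\quad\text{on }\R,\qquad
C_L(z)=L\Im z\,\Big(1+\frac{|z-\zeta_L|}{\Im z}\Big)^2 .
\]
For $\lambda\notin J$ we have
$|\lambda-z|^{-2}=(\lambda-\xi_0)^{-2}(1+O(|z-\xi_0|))$. Set
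\[
\tau_L=\frac1{\pi L}\int_{\R\setminus J}
\frac{h_L(\lambda)}{(\lambda-\xi_0)^2}\,d\lambda\in[0,\infty).
\]
Since $h_L\ge0$, the Poisson formula \eqref{poisson} becomes
\begin{equation}\label{key}
\log|E_L(z)|=\tau_L\,L\Im z\,\big(1+O(|z-\xi_0|)\big)
+O\big(C_L(z)\eta_L\big),
\end{equation}
with implied constants depending only on $\delta$. We use \eqref{key} at two
scales.

First fix a small $y>0$ and take $z=\xi_0+iy$ and $z=\xi_0+2iy$. At these
points $C_L(z)=O(L)$, so the last term of \eqref{key} is $o(L)$ by Lemma
\ref{flat}. Subtracting and using \eqref{same growth}, we find
\[
\frac{D_y\,u(\cdot,L)}{Ly}=\tau_L\big(1+O(y)\big)+o(1)\qquad(L\to\infty),
\]
where $|O(y)|\le Cy$ with $C=C(\delta)$. If $\gamma(y)$ denotes the limit of
the left side and $Cy<1$, then
\[
\frac{\gamma(y)}{1+Cy}\le\liminf_{L\to\infty}\tau_L
\le\limsup_{L\to\infty}\tau_L\le\frac{\gamma(y)}{1-Cy}.
\]
Letting $y\downarrow0$ gives $\tau_L\to\tau$, by Definition \ref{rate}.

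Now take $z=\xi_L+a/L$, with $a$ in a compact subset of $\C_+$. Then
$L\Im z=\Im a$, $C_L(z)$ is bounded, and $z\to\xi_0$ uniformly. So
\eqref{key} gives the claim.
\end{proof}

\section{The Limit of the Kernel and Clock Behavior}\label{kernel}

\begin{proof}[Proof of Theorem \ref{local}]
Let $e_L(a)=\omega_LE_L(\xi_L+a/L)$, where $|\omega_L|=1$ is chosen so that
$e_L(i)>0$. By Lemma \ref{modulus} and \eqref{monotone}, the entire
functions $e_L$ are uniformly bounded on each square
$|\Re a|,|\Im a|\le T$, so they form a normal family. Every limit has the
same modulus as $e^{-i\tau a}$ on $\C_+$ and is positive at $i$, and hence
equals $e^{-i\tau a}$. Thus
\begin{equation}\label{exponential}
e_L(a)\to e^{-i\tau a}\quad\text{locally uniformly in }\C .
\end{equation}
The factor $\omega_L$ cancels in \eqref{cd}, so locally uniformly in $\C^2$,
\begin{align*}
\Im m(\zeta_L)\,\frac{b-a}{L}\,S_L\Big(\xi_L+\frac aL,\xi_L+\frac bL\Big)
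&=\frac{e_L(a)e_L^*(b)-e_L^*(a)e_L(b)}{2i}\\
&\to\sin(\tau(b-a)).
\end{align*}
Since $\Im m(\zeta_L)\to\pi w_0$, this proves \eqref{local limit} uniformly
for $|a|\le B$ and $|b|=B+1$. Both sides of \eqref{local limit} are entire
in $b$, so the maximum principle extends the convergence to $|b|\le B+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The interval $I$ is compact, and $\rho$ and $w$ are continuous and positive
on it. So it is enough to consider sequences $L\to\infty$ and
$\xi=\xi_L\to\xi_0\in I$, and to show that the left sides in
\eqref{universality} tend to the right sides at $\xi_0$, uniformly in
$|a|,|b|\le B$.

Let $w_0=w(\xi_0)$. Choose an open interval $J$ centered at $\xi_0$ such
that $\mu_s(J)=0$ and $w_0/2\le w\le2w_0$ on $J$. For large $L$ we have
$P_{\zeta_L}\le CL^{-1}P_i$ off $J$, and so
$\int_{\R\setminus J}P_{\zeta_L}d\mu\to0$. On $J$, the functions $w$ and
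$|\log(w/w_0)|$ are bounded, and they are continuous at $\xi_0$, where the
probability measures $P_{\zeta_L}d\lambda$ concentrate. Hence
\eqref{hypothesis} holds.

By Proposition \ref{growth}, Theorem \ref{local} applies with
$\tau=\pi\rho(\xi_0)$. The case $a=b=0$ of \eqref{local limit} is the second
limit in \eqref{universality}, and dividing \eqref{local limit} by it gives
the first.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clock}]
Again let $\xi=\xi_L\to\xi_0\in I$, so that \eqref{exponential} holds with
$\tau=\pi\rho(\xi_0)$. The zeros in question are real by \eqref{signs}.
Since $Q\ne0$, the numbers $\psi(L)$ and $\psi'(L)$ are linearly independent
over $\R$. By \eqref{E}, a real $\lambda$ is therefore a zero of
$u'(\cdot,L)$ exactly when $E_L(\lambda)\in\R\psi'(L)$, and a zero of
$u(\cdot,L)$ exactly when $E_L(\lambda)\in\R\psi(L)$.

In either case the points $a_n=L(\lambda_n-\xi_L)$ are those at which a
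continuous branch of $\arg e_L$ takes a prescribed value modulo $\pi$. By
\eqref{exponential} and Cauchy's estimates,
$\frac{d}{da}\arg e_L(a)\to-\pi\rho(\xi_0)$ uniformly on bounded real
intervals. So for fixed $n$ the point $a_n$ exists for large $L$ and stays
bounded, and $a_{n+1}-a_n\to1/\rho(\xi_0)$.
\end{proof}

\section{Example: the Zero Potential}\label{free}

Take $V=0$, the Neumann condition, and $\xi_L=\xi_0>0$. Let
$\kappa=\sqrt{\zeta_L}\in\C_+$. Then $u=\cos(\sqrt z\,x)$ and
$\psi=i\kappa^{-1}e^{i\kappa x}$, and \eqref{E} becomes
\[
E_L(z)=e^{iL\Re\kappa}\Big(\cos(\sqrt z\,L)
-i\frac{\sqrt z}{\kappa}\sin(\sqrt z\,L)\Big).
\]
At $z=\xi_0+a/L$ we have $\sqrt z/\kappa=1+O(1/L)$, so
\[
E_L(\xi_0+a/L)=e^{-ia/(2\sqrt{\xi_0})}+O(1/L).
\]
This is \eqref{exponential}, since $\rho(\xi)=1/(2\pi\sqrt\xi)$. Here
$w(\xi)=1/(\pi\sqrt\xi)$, so Theorem \ref{main} gives
$S_L(\xi_0,\xi_0)/L\to1/2$, the mean value of $\cos^2$.

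\end{document}
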